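\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\Clip}{Clip}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\MeanSE}{MeanSE}

\title{Tight Bounds on the Price of Answering Online\\ in Differentially Private Continual Release}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For differentially private continual counting, seeing the whole stream in advance does not improve the order of the worst-case error. We determine how much it can help for general statistics. We construct a real-valued statistic of sensitivity one, on streams of length $T$, that has error $O(\log^2 T)$ offline but error $\Omega(T^{1/3})$ for every online mechanism, under approximate differential privacy. To our knowledge, the best previous online lower bound under approximate privacy for a statistic with polylogarithmic offline error was $\Omega(\log T)$. The exponent $1/3$ is the largest possible. More generally, we find the worst-case error, up to logarithmic factors, as a function of the offline error, the privacy parameter, and the number of steps the mechanism may look ahead. In particular, polylogarithmic error can require a lookahead of $T/\mathrm{polylog}(T)$. We also give the corresponding trade-off for pure privacy, on binary streams. Our proof uses a fingerprinting instance in which the stream discloses each answer after it is due, together with a gate that switches the statistic off once a few disclosures are false.
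\end{abstract}

\section{Introduction}
Differential privacy (DP) \cite{DMNS06} limits what a published analysis reveals about any one input. We study private \emph{continual release} \cite{DNPR10,CSS11}. The input is a stream $x\in\mathcal X^T$ over a finite alphabet. A \emph{statistic} is a sequence of functions $f_t\colon\mathcal X^t\to\R$, $t\le T$, each of which changes by at most $1$ when one symbol is replaced. Writing $f(x)=(f_t(x_1,\dots,x_t))_{t\le T}$, we measure a mechanism $M$ by
\[
\err(M)=\max_{x}\E\|M(x)-f(x)\|_\infty,\qquad
\MeanSE(M)=\max_x\E\Big[\tfrac1T\|M(x)-f(x)\|_2^2\Big].
\]

There are two reasons why continual release may be hard. The mechanism has to publish $T$ answers, and it has to publish each answer before it sees the rest of the stream. An \emph{offline} mechanism, which receives all of $x$ at the start, faces only the first difficulty.

For counting, the first difficulty accounts for all of the worst-case error. Harrison and Leeman \cite{HL26} and Bairaktari, Dahl and Larsen \cite{BDL26} proved that the online Binary Tree Mechanism is asymptotically optimal, and their lower bounds apply to offline mechanisms. The polynomial lower bounds of Jain, Raskhodnikova, Sivakumar and Smith \cite{JRSS23} for other statistics also hold offline. This raises the question of whether the offline error always determines the online error, at least roughly.

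Two earlier works show that the two errors can differ. Cohen, Lyu, Nelson, Sarl\'os and Stemmer \cite{CLN24} distinguished the two difficulties above and gave the first continual-release lower bound that uses the second. Counting on streams with $O(\log T)$ ones needs error $\Omega(\log T)$ online, although $(\log\log T)^{O(1)}$ is possible offline under approximate DP. In the related model of a fixed dataset and a sequence of public queries, Bun, Steinke and Ullman \cite{BSU17} gave queries on $n$ records with unnormalized error $\tilde O(n^{2/3})$ offline and $\Omega(n)$ online. Under pure DP they obtained an exponential gap in error, but their example, threshold queries, becomes easy online under approximate DP.

These results leave open the possibility that, under approximate DP, polylogarithmic offline error always implies polylogarithmic online error.

\subsection{Our contributions}
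We rule out this possibility and find the largest possible gap. A mechanism has \emph{lookahead} $D$ if, for every $t$, the joint law of its first $t$ outputs depends only on the first $t+D$ symbols. Equivalently, it may publish each answer $D$ steps late. Lookahead $0$ is the online model and lookahead $T$ is the offline model. Let $\opt_D(f;\eps,\delta)$ be the infimum of $\err(M)$ over $(\eps,\delta)$-DP mechanisms with lookahead $D$.

\begin{definition}
A statistic $f$ is \textbf{$\alpha$-easy} if $\opt_T(f;\eps,\delta)\le\alpha\log^2(T/\delta)/\eps$ for all $0<\eps\le1$ and $0<\delta\le1/2$. It is \textbf{purely $\alpha$-easy} if $\opt_T(f;\eps,0)\le\alpha\log^2(T)/\eps$ for all $0<\eps\le1$.
\end{definition}

With this normalization, counting is $O(1)$-easy in both senses. Our main result is the following.

\begin{theorem}\label{thm:main}
There are universal constants $c,C_0>0$ with the following property. Let $T\ge C_0$, $\alpha\ge C_0$, $0\le D\le T/C_0$, $T^{-1/2}\le\eps\le1$ and $0<\delta\le1/T$. Define
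\[
R=\min\left\{\frac{\sqrt T}{\eps},\ \Big(\frac\alpha\eps\Big)^{2/3}T^{1/3},\ \frac\alpha\eps\sqrt{\frac{T}{D+1}}\right\}.
\]
\begin{enumerate}
\item[(a)] There is an $\alpha$-easy statistic for which every $(\eps,\delta)$-DP mechanism $M$ with lookahead $D$ has $\err(M)\ge cR$ and $\MeanSE(M)\ge c^2R^2$.
\item[(b)] Every $\alpha$-easy statistic $f$ has $\opt_D(f;\eps,\delta)\le C_0R\log^3(T/\delta)$.
\end{enumerate}
\end{theorem}

Taking $\alpha=C_0$, $\eps=1$, $\delta=1/T$ and $D=0$ gives offline error $O(\log^2T)$ and online error $\Omega(T^{1/3})$. The lower bound uses streams that are fixed in advance, and it holds for arbitrary mechanisms. The upper bound either adds Gaussian noise to every answer or periodically reruns the offline mechanism. Thus no general method of making an offline mechanism online is substantially better than these two.

Pure DP has its own trade-off, and binary streams suffice to attain it.

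\begin{theorem}\label{thm:pure}
There are universal constants $c,C_0>0$ with the following property. Let $T\ge C_0$, $\alpha\ge C_0$, $0\le D\le T/C_0$ and $0<\eps\le1$. Define
\[
R_0=\min\left\{T,\ \sqrt{\frac{\alpha T}{\eps}},\ \frac{\alpha T}{\eps(D+1)}\right\}.
\]
\begin{enumerate}
\item[(a)] Some purely $\alpha$-easy statistic $f$ on $\{0,1\}^T$ has $\opt_D(f;\eps,0)\ge cR_0$.
\item[(b)] Every purely $\alpha$-easy statistic $f$ has $\opt_D(f;\eps,0)\le C_0R_0\log^3T$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llcc}
\hline
\textbf{Privacy} & \textbf{Lookahead} & \textbf{Worst-case error} & \textbf{Period of the optimal mechanism}\\
\hline
$\delta=1/T$ & $D\le T^{1/3}$ & $\tilde\Theta(T^{1/3})$ & $T^{1/3}$\\
$\delta=1/T$ & $D> T^{1/3}$ & $\tilde\Theta(\sqrt{T/D})$ & $D+1$\\
$\delta=0$ & $D\le\sqrt T$ & $\tilde\Theta(\sqrt T)$ & $\sqrt T$\\
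$\delta=0$ & $D>\sqrt T$ & $\tilde\Theta(T/D)$ & $D+1$\\
\hline
\end{tabular}
\caption{Theorems~\ref{thm:main} and~\ref{thm:pure} for $\eps=1$ and $\alpha=C_0$, where the offline error is $O(\log^2T)$. Tildes hide powers of $\log T$. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(a), and Appendix~\ref{app:rest} proves the other three statements.}
\end{table}

\paragraph{Related work.}
The idea of letting later inputs disclose earlier answers is due to \cite{BSU17}, who combined it with fingerprinting lower bounds \cite{BUV14}. Our new ingredient is a gate that, together with a rescaling of the records, makes the offline error polylogarithmic on \emph{all} inputs. The packing argument for Theorem~\ref{thm:pure}(a) adapts the binary-search argument of \cite{BSU17}. What we add there is the binary alphabet and the dependence on $\alpha$ and $D$. Periodic recomputation appears in \cite{JRSS23}. Two recent papers separate other pairs of models. Bun, Gaboardi and Wagaman \cite{BGW26} separate fixed streams from adaptively chosen ones, and Cohen et al.\ \cite{CDK26} separate continual DP from its retroactive variant. The latter paper also repeats queries inside the stream, and rescales a statistic to absorb the square-root error of private multiplicative weights.

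\paragraph{Limitations.}
Our bounds are tight only up to logarithmic factors, and the hard statistics are constructed for the purpose. In Theorem~\ref{thm:main}(a) each symbol has polynomially many bits in $T$. We do not know whether a comparable gap exists for binary streams under approximate DP with constant $\eps$. Our statistic can also change by more than $1$ in a single time step. For statistics that cannot, Appendix~\ref{app:slow} proves a lower bound of $\Omega(T^{1/4})$, which we do not know to be tight.

\section{Preliminaries}
Logarithms are natural. We write $[d]=\{1,\dots,d\}$ and $z_+=\max\{z,0\}$, and $\Clip_I(z)$ is the point of the interval $I$ closest to $z$. Throughout, $T\ge2$ and $0<\eps\le1$. When $0<\delta\le1/2$ we put $\lambda=\log(T/\delta)>1$.

\paragraph{Privacy.} Two streams are \emph{neighbors} if they differ in at most one symbol.

\begin{definition}[\cite{DMNS06,DR14}]
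A mechanism $M$ is $(\eps,\delta)$-DP if $\Pr[M(x)\in S]\le e^\eps\Pr[M(x')\in S]+\delta$ for all neighbors $x,x'$ and all measurable $S$. Pure DP is the case $\delta=0$.
\end{definition}

We use the following standard facts \cite{DR14}. Post-processing preserves privacy, and privacy parameters add under adaptive composition. For an $(\eps,0)$-DP mechanism, changing $r$ symbols changes the probability of an event by a factor of at most $e^{r\eps}$. By advanced composition \cite{DRV10}, $N$ mechanisms that are each $(\eps_0,\delta_0)$-DP are jointly $(\eps,\delta)$-DP if
\begin{equation}\label{eq:advanced}
\eps_0=\frac{\eps}{\sqrt{8N\log(2/\delta)}},\qquad \delta_0=\frac{\delta}{2N}.
\end{equation}

\begin{lemma}\label{lem:expectation}
Let $M$ be $(\eps,\delta)$-DP, let $x,x'$ be neighbors, and let $\phi$ be measurable with $|\phi|\le B$. Then $Z=\phi(M(x))$ and $Z'=\phi(M(x'))$ satisfy
\[
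\E Z\le\E Z'+2\eps\,\E|Z'|+2B\delta .
\]
\end{lemma}
\begin{proof}
Integrating tail probabilities over $[0,B]$ gives $\E Z_+\le e^\eps\E Z'_++B\delta$ and $\E(-Z)_+\ge e^{-\eps}\E(-Z')_+-B\delta$. Subtract, and use $1-e^{-\eps}\le e^\eps-1\le2\eps$.
\end{proof}

\paragraph{Standard mechanisms.} The $\ell_p$-sensitivity of a vector-valued function is the largest $\ell_p$ distance between its values on neighbors. In the next two lemmas, error means expected $\ell_\infty$ error.

\begin{lemma}[\cite{DR14,DNPR10,CSS11}]\label{lem:noise}
Let $v(x)\in\R^d$ with $d\le T$ have $\ell_1$-sensitivity $S_1$ and $\ell_2$-sensitivity $S_2$.
\begin{enumerate}
\item[(i)] The Laplace mechanism releases $v$ under $(\eps,0)$-DP with error $O(S_1\log(T)/\eps)$.
\item[(ii)] The Gaussian mechanism releases $v$ under $(\eps,\delta)$-DP with error $O(S_2\lambda/\eps)$.
\item[(iii)] The Binary Tree Mechanism releases all prefix sums of $v$ under $(\eps,0)$-DP with error $O(S_1\log^2(T)/\eps)$.
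\end{enumerate}
\end{lemma}

\begin{lemma}[Private multiplicative weights \cite{HR10,GRU12}; see {\cite[Section 4.2]{DR14}}]\label{lem:pmw}
Let $U$ be a finite set and let $q_1,\dots,q_k\colon U\to[-1,1]$. For multisets $S$ of $m$ elements of $U$, the sums $q_j(S)=\sum_{u\in S}q_j(u)$ can be released with error $O\big(\sqrt{m/\eps}\,\log(mk|U|/\delta)\big)$, under $(\eps,\delta)$-DP with respect to replacing one element of $S$.
\end{lemma}
This form follows from the usual high-probability statement by taking failure probability $1/m$ and clipping the answers to $[-m,m]$.

\paragraph{Fingerprinting.} We need the fingerprinting lemma \cite{DSS15,BSU17}, and include its short proof.

\begin{lemma}\label{lem:fingerprint}
Let $p$ be uniform on $[-1,1]$. Given $p$, let $X_1,\dots,X_n\in\{\pm1\}$ be independent with mean $p$, and let $\bar X$ be their average. Let $a\in[-1,1]$ be a random variable that is conditionally independent of $p$ given $X_1,\dots,X_n$. Then
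\[
\E\Big[a\sum_{i=1}^n(X_i-p)\Big]\ge\frac23-2\,\E|a-\bar X|.
\]
\end{lemma}
\begin{proof}
Let $G(p)=\E[a\mid p]=\sum_{z\in\{\pm1\}^n}\E[a\mid X=z]\prod_i\frac{1+pz_i}{2}$. Since $\frac{z_i}{1+pz_i}=\frac{z_i-p}{1-p^2}$, we have $\E[a\sum_i(X_i-p)\mid p]=(1-p^2)G'(p)$. Integration by parts gives
\[
\E\Big[a\sum_i(X_i-p)\Big]=\frac12\int_{-1}^1(1-p^2)G'(p)\,dp=\int_{-1}^1pG(p)\,dp=2\,\E[pa].
\]
Finally, $\E[pa]\ge\E[p\bar X]-\E|a-\bar X|$ and $\E[p\bar X]=\E[p^2]=1/3$.
\end{proof}

\section{Our lower bound}\label{sec:lower}
\subsection{Proof overview}
Take $\eps=1$, $\alpha=O(1)$ and $D=0$, and ignore constants and logarithms. The stream begins with $n=\sqrt T$ \emph{records}, the rows of a sign matrix $X$ with about $T$ columns. At each later step, the statistic is the sum of the next column multiplied by a weight $\rho$, so its amplitude is $\Delta=\rho n$. Time is divided into blocks of length $W$. Each symbol in a block carries a \emph{claim} about the columns that were due two blocks earlier.

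If all claims are true, an offline mechanism can read the answers from them. An online mechanism receives each claim too late, and a fingerprinting argument shows that its error is $\Omega(\Delta)$.

The difficulty is that the offline mechanism must also be accurate when the claims are false. We could remove a record from the sum once it disagrees with the claims. But then half of the records might be removed, and the mechanism would have to answer arbitrary linear queries about the set that remains. We therefore also multiply the statistic by a \emph{gate}, which falls from $1$ to $0$ over the first $\Delta$ disagreements. A faster gate would violate the sensitivity bound. The offline mechanism is left with three tasks.
\begin{itemize}
\item \textbf{Tracking the gate.} This is a continual counting problem, with polylogarithmic error.
\item \textbf{Subtracting the removed records.} While the gate is open there are fewer than $\Delta$ of them, and their claimed values are known. Private multiplicative weights has error $\rho\sqrt\Delta$.
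\item \textbf{Correcting for records that disagree but are not yet removed.} A record is in this state for at most three blocks, so Gaussian noise has error $\rho\sqrt W$.
\end{itemize}
Each claim must be repeated about $\Delta$ times to keep the sensitivity bounded, so we take $W=\Delta$. The offline error is then polylogarithmic for $\rho=\Delta^{-1/2}$, and solving $\Delta=\rho\sqrt T$ gives $\Delta=T^{1/3}$. To defeat a larger lookahead we lengthen the blocks.

\subsection{Stream setup and definitions}\label{sec:setup}
Let $n,W,K,\Delta$ be positive integers with
\begin{equation}\label{eq:params}
\Delta\le n,\qquad 4\Delta\le W,\qquad K\ge4,\qquad n+KW\le T.
\end{equation}
Put $k=KW$ and $\rho=\Delta/n\le1$. Split $[k]$ into consecutive intervals $J_1,\dots,J_K$ of length $W$.

\begin{itemize}
\item \textbf{Symbols.} A symbol is a pair consisting of a \emph{record} in $\{\pm1\}^k$ and a \emph{claim} in $\{\pm1\}^{n\times W}$. The records at steps $1,\dots,n$ are the rows of a matrix $X\in\{\pm1\}^{n\times k}$. \emph{Block} $b$ consists of the steps $n+j$ with $j\in J_b$.

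\item \textbf{Consensus.} For $b\le K-2$, let $Y_b$ be a most frequent claim in block $b+2$, with ties broken by a fixed rule, and let $m_b$ be its multiplicity. Set $Y_{K-1}=Y_K=0$. Together these form a matrix $Y\in\{-1,0,1\}^{n\times k}$ whose columns in $J_b$ are $Y_b$.

\item \textbf{Active records.} Let $\tau_i$ be the least $b$ such that $X_{ij}\ne Y_{ij}$ for some $j\in J_b$. It exists because $Y_K=0$. The records active in block $b$ are
\[
A_b=\{i\in[n]:\tau_i\ge b-2\}.
\]

\item \textbf{Defect and gate.} For $b\in[K]$, let
\[
s_b=\#\{i:\tau_i\le b-3\}+\sum_{b'=1}^{b-3}(W-m_{b'}),\qquad g_b=(1-s_b/\Delta)_+ .
\]

\item \textbf{The statistic.} For $j\in J_b$, let
\[
y_j=\rho\sum_{i\in A_b}X_{ij}\in[-\Delta,\Delta],\qquad f_{n+j}=\tfrac13\,g_b\,y_j .
\]
At every other step, $f_t=0$.
\end{itemize}

\begin{lemma}
The sequence $f$ is a statistic: $f_t$ depends only on the first $t$ symbols, and it changes by at most $1$ when one symbol is replaced.
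\end{lemma}
\begin{proof}
Fix $j\in J_b$. The set $A_b$ and the defect $s_b$ depend only on $X$ and on $Y_{b'},m_{b'}$ for $b'\le b-3$. These are determined by the end of block $b-1$, which proves the first assertion.

Replacing one of the first $n$ symbols changes one row of $X$. This changes $s_b$ by at most $1$ and $y_j$ by at most $2\rho$. Hence $g_by_j$ changes by at most $\frac1\Delta\cdot\Delta+2\rho\le3$.

The only other relevant change is to a claim in a block $b'+2$ with $b'\le b-3$. It changes $m_{b'}$ by at most $1$. If $g_b=0$ for both streams there is nothing to prove. Otherwise one stream has $s_b<\Delta$, and so $m_{b'}\ge W-\Delta+1$. Its consensus claim occurs at least $W-\Delta>W/2$ times in the other stream, so $Y$ is the same for both. Thus $y_j$ is unchanged, $s_b$ changes by at most $1$, and $g_by_j$ changes by at most $1$.
\end{proof}

\subsection{Offline and online lemmas}
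\begin{lemma}[Offline upper bound]\label{lem:offline}
There is a universal constant $C_1\ge1$ such that, for all $0<\eps\le1$ and $0<\delta\le1/2$,
\[
\opt_T(f;\eps,\delta)\le C_1\big(1+\rho\sqrt W\big)\frac{\lambda^2}{\eps}.
\]
\end{lemma}

\begin{proof}
If $W\le100\lambda/\eps$, the mechanism that outputs zero has error at most $\Delta\le W$, which suffices. Assume from now on that $W>100\lambda/\eps$.

\medskip\noindent\textbf{Releasing the consensus.}
We use propose--test--release \cite{DL09}. For each $b\le K-2$, independently, release
\[
\hat Y_b=\begin{cases}Y_b&\text{if } m_b+\Lap(4/\eps)>5W/8,\\ 0&\text{otherwise,}\end{cases}
\]
where $\Lap(\sigma)$ is Laplace noise of scale $\sigma$. Set $\hat Y_{K-1}=\hat Y_K=0$.

Replacing a symbol affects at most one of these releases, say $\hat Y_b$. If $Y_b$ is the same for both streams, the privacy loss is at most $\eps/4$, because $m_b$ has sensitivity $1$. If $Y_b$ differs, then $m_b\le W/2+1$ for both streams. On each stream, $\hat Y_b$ is then nonzero with probability at most
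\[
\tfrac12e^{-\eps(W/8-1)/4}\le e^{-\eps W/40}\le e^{-2\lambda}\le\delta/4 .
\]
Thus the release of $\hat Y$ is $(\eps/4,\delta/4)$-DP.

Let $\mathcal G$ be the event that $\hat Y_b=Y_b$ for every $b$ with $m_b\ge3W/4$. A union bound gives $\Pr[\mathcal G^c]\le Te^{-\eps W/32}\le T^{-2}$.

\medskip\noindent\textbf{Three corrections.}
Fix any possible value of $\hat Y$. Define $\hat\tau_i,\hat A_b,\hat s_b,\hat g_b$ as in Section~\ref{sec:setup}, with $\hat Y$ in place of $Y$ and with the true multiplicities $m_b$. For $j\in J_b$ let
\[
v_j=\sum_{i:\ b-2\le\hat\tau_i\le b}(X_{ij}-\hat Y_{ij}).
\]
Since $X_{ij}=\hat Y_{ij}$ whenever $\hat\tau_i>b$, we have
\begin{equation}\label{eq:split}
\sum_{i\in\hat A_b}X_{ij}=\sum_{i=1}^n\hat Y_{ij}-\sum_{i:\ \hat\tau_i\le b-3}\hat Y_{ij}+v_j .
\end{equation}
We run three mechanisms, each with privacy parameters at most $(\eps/4,\delta/4)$.

\begin{enumerate}
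\item The defects $\hat s_b$ are prefix sums of the vector with entries $\#\{i:\hat\tau_i=b'\}+W-m_{b'}$, for $b'\le K-3$. This vector has $\ell_1$-sensitivity at most $2$. Lemma~\ref{lem:noise}(iii) gives estimates $\tilde s_b$ with error $O(\lambda^2/\eps)$.

\item Let $S\subseteq[K]\times[n]$ consist of the $\Delta$ lexicographically smallest pairs $(\hat\tau_i,i)$. Replacing a symbol alters at most one of the $n$ pairs. The $\Delta-1$ smallest of the other pairs belong to $S$ both before and after, so at most one element of $S$ is replaced. For $j\in J_b$, define $q_j(\tau,i)=\hat Y_{ij}$ if $\tau\le b-3$, and $q_j(\tau,i)=0$ otherwise. Lemma~\ref{lem:pmw} gives estimates $\tilde q_j$ of $q_j(S)$ with error $O(\lambda\sqrt{\Delta/\eps})=O(\lambda\sqrt W/\eps)$.

\item Record $i$ contributes to $v_j$ only when $j\in J_b$ with $\hat\tau_i\le b\le\hat\tau_i+2$, and each contribution has absolute value at most $2$. So $v$ has $\ell_2$-sensitivity at most $4\sqrt{3W}$. Lemma~\ref{lem:noise}(ii) gives estimates $\tilde v_j$ with error $O(\lambda\sqrt W/\eps)$.
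\end{enumerate}
These sensitivity bounds hold for every value of $\hat Y$, so the four releases together are $(\eps,\delta)$-DP. For $j\in J_b$ we output $\frac13\tilde g_b\tilde y_j$ at step $n+j$, where
\[
\tilde g_b=\Clip_{[0,1]}(1-\tilde s_b/\Delta),\qquad
\tilde y_j=\Clip_{[-\Delta,\Delta]}\Big(\rho\Big(\sum_{i=1}^n\hat Y_{ij}-\tilde q_j+\tilde v_j\Big)\Big).
\]
At every other step we output $0$.

\medskip\noindent\textbf{Accuracy.}
Suppose that $\mathcal G$ holds, and fix $j\in J_b$. We claim that $\hat g_b=g_b$, and that $\hat A_b=A_b$ if $g_b>0$. If $\sum_{b'\le b-3}(W-m_{b'})\ge\Delta$, both gates are zero. Otherwise every $b'\le b-3$ has $m_{b'}>W-\Delta\ge3W/4$, and hence $\hat Y_{b'}=Y_{b'}$. This gives $\hat A_b=A_b$ and $\hat s_b=s_b$, which proves the claim.

If $g_b>0$, then fewer than $\Delta$ records have $\hat\tau_i\le b-3$. All of them appear in $S$, so the subtracted sum in \eqref{eq:split} equals $q_j(S)$. Therefore, whether or not $g_b$ is positive,
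\begin{align*}
|\tilde g_b\tilde y_j-g_by_j|&\le|\tilde g_b-\hat g_b|\,|\tilde y_j|+g_b\,|\tilde y_j-y_j|\\
&\le|\tilde s_b-\hat s_b|+\rho\,|\tilde q_j-q_j(S)|+\rho\,|\tilde v_j-v_j|.
\end{align*}
Given $\hat Y$, the maximum of the right side over $j$ has expectation $O((\lambda^2+\lambda\rho\sqrt W)/\eps)$. Outside $\mathcal G$ the error is at most $\Delta\le T$, which contributes at most $1$ to the expectation.
\end{proof}

\begin{lemma}[Online lower bound]\label{lem:online}
Suppose that $D\le W$, $n\le\sqrt k/(12\eps)$ and $n\delta\le1/24$. For every $(\eps,\delta)$-DP mechanism $M$ with lookahead $D$, there is a stream $x$ with
\[
\frac1k\sum_{j=1}^k\E\big|M(x)_{n+j}-f(x)_{n+j}\big|\ge\frac{\Delta}{18}.
\]
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_k$ be independent and uniform on $[-1,1]$. Given $p$, let the entries $X_{ij}\in\{\pm1\}$ be independent with means $p_j$. Build the stream $x$ as follows. Its first $n$ records are the rows of $X$. For $b\le K-2$, every claim in block $b+2$ is the submatrix of $X$ with columns $J_b$. All other records and claims take fixed default values.

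On this stream every $\tau_i=K-1$ and every $m_b=W$. Hence $A_b=[n]$ and $g_b=1$ for all $b$, and $f(x)_{n+j}=\Delta\bar X_j/3$, where $\bar X_j$ is the mean of column $j$. Define
\[
a_j=\Clip_{[-1,1]}\big(3M(x)_{n+j}/\Delta\big),\qquad
\gamma=\frac1k\sum_{j=1}^k\E|a_j-\bar X_j|,\qquad
Z_i=\sum_{j=1}^k a_j(X_{ij}-p_j).
\]
Because $|M(x)_{n+j}-f(x)_{n+j}|\ge\frac\Delta3|a_j-\bar X_j|$, it suffices to prove $\gamma\ge1/6$ and then fix $X$ by averaging.

Given column $j$ of $X$, the variable $a_j$ is independent of $p_j$. Applying Lemma~\ref{lem:fingerprint} to each column gives
\begin{equation}\label{eq:lower}
\sum_{i=1}^n\E Z_i\ge k\Big(\frac23-2\gamma\Big).
\end{equation}

For the opposite bound, fix $i$. Let $x'$ be obtained from $x$ by replacing the $i$th record with the default record, leaving all claims unchanged. Define $a'_j$ and $Z'_i$ as above, using $M(x')$ and the same $X$ and $p$.

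Let $j\in J_b$. Since $D\le W$, the joint law of $a'_1,\dots,a'_j$ depends only on the first $n+(b+1)W$ symbols of $x'$. These symbols do not involve $X_{ij}$: the $i$th record has been replaced, and their claims concern only $J_1,\dots,J_{b-1}$. So, given $p$ and all the other entries of $X$, the variable $X_{ij}-p_j$ has mean zero and is independent of $(a'_1,\dots,a'_j)$. It follows that the $j$th term of $Z'_i$ has mean zero and is orthogonal to all earlier terms. Its second moment is at most $1$. Hence
\[
\E Z'_i=0,\qquad \E|Z'_i|\le\sqrt{\E (Z'_i)^2}\le\sqrt k .
\]
For fixed $p$ and $X$, the streams $x$ and $x'$ are neighbors, and $Z_i$ and $Z_i'$ are the same function of the output, bounded by $2k$. Apply Lemma~\ref{lem:expectation}, average over $p$ and $X$, and sum over $i$ to obtain
\[
\sum_{i=1}^n\E Z_i\le n\big(2\eps\sqrt k+4k\delta\big)\le\frac k6+\frac k6 .
\]
Comparing this with \eqref{eq:lower} gives $\gamma\ge1/6$.
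\end{proof}

\subsection{Main result}
It remains to choose the parameters so that both lemmas apply.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\beta=1/(96C_1)$, take $C_0\ge\beta^{-3}$, and set
\[
n=\Big\lfloor\frac{\sqrt T}{24\eps}\Big\rfloor,\qquad
\Delta=\lfloor\beta R\rfloor,\qquad
W=\max\{D,4\Delta\},\qquad
K=\Big\lfloor\frac{T-n}{W}\Big\rfloor .
\]
We record the following inequalities.
\begin{itemize}
\item $R\ge\min\{T^{1/3},\alpha\}\ge1/\beta$, so $\Delta\ge\max\{1,\beta R/2\}$.
\item $\sqrt T/(48\eps)\le n\le T/24$, where the second inequality uses $\eps\ge T^{-1/2}$.
\item $R\le\sqrt T/\eps\le T$, so $\Delta\le n$ and $W\le T/12$.
\item $k=KW\ge T-n-W\ge T/2$, so $K\ge6$.
\end{itemize}
Thus \eqref{eq:params} holds.

We next check that $f$ is $\alpha$-easy. We have $\rho=\Delta/n\le48\beta R\eps/\sqrt T$ and $W\le\max\{D+1,R\}$. By the definition of $R$, both $R\sqrt{D+1}$ and $R^{3/2}$ are at most $\alpha\sqrt T/\eps$. Hence
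\[
\rho\sqrt W\le48\beta\alpha=\frac{\alpha}{2C_1}.
\]
Since $\alpha\ge2C_1$, we get $C_1(1+\rho\sqrt W)\le\alpha$. Lemma~\ref{lem:offline} holds for all privacy parameters, so $f$ is $\alpha$-easy.

Finally, $D\le W$, $n\le\sqrt T/(24\eps)\le\sqrt k/(12\eps)$ and $n\delta\le1/24$. Lemma~\ref{lem:online} and Jensen's inequality give
\[
\err(M)\ge\frac{\Delta}{18}\ge\frac{\beta R}{36},\qquad
\MeanSE(M)\ge\frac kT\Big(\frac\Delta{18}\Big)^2\ge\frac12\Big(\frac{\beta R}{36}\Big)^2 .
\]
Both claims hold with $c=\beta/72$.
\end{proof}

\appendix
\section{Matching upper bounds and pure privacy}\label{app:rest}

\subsection{Periodic recomputation matches the lower bounds}
\begin{proof}[Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:pure}(b)]
Fix an integer period $1\le W\le T$, and split time into $K=\lceil T/W\rceil\le2T/W$ intervals of length at most $W$. Let $m$ be the least odd integer with $m\ge16\log T$, and put $N=Km$. Let $M_0$ be an offline $(\eps_0,\delta_0)$-DP mechanism for $f$, with error $E$.

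At the first step $t_0$ of each interval, keep the first $t_0+D$ symbols of the stream and replace the others by a fixed symbol. Run $M_0$ independently $m$ times on this stream. At each step $t$ of the interval, output the median of the $m$ answers for step $t$, clipped to $[\min f_t,\max f_t]$. This mechanism has lookahead $D$.

For $t$ in the interval, the modified stream differs from the true one in at most $(W-1-D)_+$ of the first $t$ positions. By Markov's inequality, each run has $\ell_\infty$ error at most $4E$ on its own input with probability at least $3/4$. By Hoeffding's inequality, a majority of the runs do so in every interval, except with probability $Ke^{-m/8}\le1/T$. The error never exceeds $T$, because the range of $f_t$ has length at most $t$. The expected $\ell_\infty$ error is therefore at most
\[
(W-1-D)_++4E+1 .
\]

For approximate DP, choose $\eps_0,\delta_0$ by \eqref{eq:advanced}. Since $f$ is $\alpha$-easy, we may take $E=O\big(\lambda^3\frac\alpha\eps\sqrt{T/W}\big)$. If the third term attains the minimum in $R$, use $W=D+1$. If the second does, use $W=\lceil R\rceil\le T$. If the first does, apply Lemma~\ref{lem:noise}(ii) directly to $f$, which has $\ell_2$-sensitivity at most $\sqrt T$. That mechanism adds independent noise and so has lookahead $0$. In each case the error is $O(R\lambda^3)$.

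For pure DP, choose $\eps_0=\eps/N$ and $\delta_0=0$, so that $E=O\big(\frac{\alpha T}{\eps W}\log^3T\big)$. Use $W=D+1$ if the third term attains the minimum in $R_0$, and $W=\lceil R_0\rceil$ if the second does. If $R_0=T$, output the value of $f$ on a fixed stream.
\end{proof}

\subsection{Lower bound for pure privacy on binary streams}
Let $n\ge2$ and $Q=1024$. In $[Q]^n$, at most $2^nQ^{n/2}$ words lie within distance $n/2$ of a given word. A greedy choice therefore gives $Q^{n/2}/2^n=2^{4n}$ words at pairwise distance at least $n/2$. Replacing each letter by its indicator vector gives a code
\[
\Enc\colon\{0,1\}^{4n}\to\{0,1\}^{Qn}
\]
whose words have weight $n$ and pairwise distance at least $n$. Shorter messages are padded with zeros.

Let $a,K,W$ be positive integers with $K\ge2$, $Ka\le4n$, $W\ge Qn$ and $(K+1)W\le T$. The stream starts with blocks $0,\dots,K$, each of length $W$, and we pad codewords with zeros to length $W$. For $\theta=(\theta_1,\dots,\theta_K)$ with $\theta_b\in\{0,1\}^a$, let $x^\theta$ be the stream with $\Enc(\theta)$ in block $0$, with $\Enc(\theta_b)$ in block $b+2$ for $1\le b\le K-2$, and with zeros elsewhere. Let $d_b(x,\theta)$ be the Hamming distance between $x$ and $x^\theta$ on blocks $0,\dots,b-1$, and put $\Delta=n/4$. For $b\in[K]$ and $j\in[a]$, define the gate and the value of the statistic at the $j$th step of block $b$ by
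\[
g_b(x)=\max_\theta\,(\Delta-d_b(x,\theta))_+,\qquad
f_{b,j}(x)=\max_\theta\,\theta_{b,j}\,(\Delta-d_b(x,\theta))_+ .
\]
At all other steps the statistic is zero. Both functions depend only on earlier blocks and have sensitivity $1$.

At most one $\theta$ has $d_1(x,\theta)<\Delta$. If it exists, call it $\theta(x)$; then $f_{b,j}(x)=\theta(x)_{b,j}\,g_b(x)$. Otherwise $g$ and $f$ vanish on $x$. If $x,x'$ are neighbors and both $\theta(x)$ and $\theta(x')$ exist, they are equal, since $2\Delta+1\le n$. If only $\theta(x)$ exists, then $g_b(x)\le1$ for all $b$.

\begin{lemma}[Offline upper bound]\label{lem:pure-offline}
There is a universal $C_2\ge1$ such that $f$ is purely $C_2a$-easy.
\end{lemma}
\begin{proof}
If $n<12(a+2\log T)/\eps$, output zero, with error at most $\Delta$. Otherwise make three releases, each $(\eps/3,0)$-DP.

First, for $b\le K-2$, use the exponential mechanism \cite{MT07} to sample $\hat\theta_b\in\{0,1\}^a$ with probability proportional to $e^{-\eps d/6}$, where $d$ is the distance from block $b+2$ to $\Enc(\hat\theta_b)$. A bit of the stream affects at most one of these samples. Set $\hat\theta_{K-1}=\hat\theta_K=0$. A block within distance $\Delta$ of the codeword of an $a$-bit message is decoded to that message, except with probability $2^ae^{-\eps n/12}\le T^{-2}$. Let $\mathcal G$ be the event that all such blocks are decoded correctly, so that $\Pr[\mathcal G^c]\le1/T$.

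Second, release the gate. For neighbors $x,x'$, after exchanging them if necessary, the sequence $g_b(x)-g_b(x')$ is zero before some index and equals $\min\{1,g_b(x)\}$ from that index on. Since $g_b(x)$ is nonincreasing in $b$, the vector $(g_1,g_2-g_1,\dots,g_K-g_{K-1})$ has $\ell_1$-sensitivity at most $2$. Lemma~\ref{lem:noise}(iii) gives estimates $\tilde g_b$ with error $O(\log^2(T)/\eps)$.

Third, let $b^*$ be the least $b$ with $\theta(x)_b\ne\hat\theta_b$. Define $v_{b,j}=(\theta(x)_{b,j}-\hat\theta_{b,j})\,g_b$ for $b^*\le b\le b^*+2$, and $v_{b,j}=0$ for all other $b$. If $\theta(x)$ or $b^*$ does not exist, let $v=0$. By the remarks before the lemma, $v$ has $\ell_1$-sensitivity at most $3a$ for every fixed $\hat\theta$. Lemma~\ref{lem:noise}(i) gives estimates $\tilde v_{b,j}$ with error $O(a\log(T)/\eps)$.

Output $\Clip_{[0,\Delta]}(\hat\theta_{b,j}\tilde g_b+\tilde v_{b,j})$. On $\mathcal G$ we have $f_{b,j}=\hat\theta_{b,j}g_b+v_{b,j}$. This is immediate unless $b^*$ exists and $b\ge b^*+3$. In that case block $b^*+2$ is farther than $\Delta$ from $\Enc(\theta(x)_{b^*})$, so $g_b=0$ and both sides vanish. The event $\mathcal G^c$ contributes at most $\Delta/T\le1$ to the expected error.
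\end{proof}

\begin{lemma}[Online lower bound]\label{lem:pure-online}
If $D\le W$ and $Ka\ge2\eps n+1$, then $\opt_D(f;\eps,0)\ge n/16$.
\end{lemma}
\begin{proof}
Suppose that $M$ is $(\eps,0)$-DP with lookahead $D$ and $\err(M)<\Delta/4$. Let $\Theta_{b,j}$ indicate that its output at the $j$th step of block $b$ exceeds $\Delta/2$. Since $f_{b,j}(x^\theta)=\Delta\theta_{b,j}$, Markov's inequality shows that $\Theta=\theta$ with probability at least $1/2$ on input $x^\theta$. Let $z^\theta$ be $x^\theta$ with block $0$ set to zero. This changes $n$ bits, so on input $z^\theta$ we have $\Theta=\theta$ with probability at least $e^{-\eps n}/2$.

Let $P_b(\theta_1,\dots,\theta_b)$ be the probability, on input $z^\theta$, that $(\Theta_1,\dots,\Theta_b)=(\theta_1,\dots,\theta_b)$. Because $D\le W$, the law of $(\Theta_1,\dots,\Theta_b)$ on $z^\theta$ depends only on $\theta_1,\dots,\theta_{b-1}$. So $P_b$ is well defined and $\sum_{\theta_b}P_b=P_{b-1}$, where $P_0=1$. Hence
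\[
1=\sum_\theta P_K(\theta)\ge2^{Ka-1}e^{-\eps n}\ge(4/e)^{\eps n}>1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}(a)]
Let $\beta=1/(10QC_2)$, take $C_0\ge2/\beta$, and set
\[
n=\lfloor\beta R_0\rfloor,\qquad a=\min\{\lfloor\alpha/C_2\rfloor,n\},\qquad K=\lceil2\eps n/a\rceil+1,\qquad W=\max\{D,Qn\}.
\]
Since $R_0\ge C_0$, we have $n\ge\max\{2,\beta R_0/2\}$. Also $2\eps n+1\le Ka\le2\eps n+2a\le4n$. Either $a=n$ or $a\ge\alpha/(2C_2)$, so $K+1\le5+4C_2\eps n/\alpha$. Moreover $W\le T/10$, and
\[
nW\le\beta\max\{R_0(D+1),R_0^2\}\le\beta\alpha T/\eps .
\]
Therefore $(K+1)W\le T/2+4C_2\beta T\le T$, and the construction fits in the horizon. By Lemma~\ref{lem:pure-offline}, $f$ is purely $\alpha$-easy. By Lemma~\ref{lem:pure-online}, $\opt_D(f;\eps,0)\ge\beta R_0/32$.
\end{proof}

\section{A lower bound for slowly varying statistics}
A count changes by at most $1$ from one step to the next. The gap remains exponential for statistics that share this property.
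\label{app:slow}

\begin{corollary}
For infinitely many $T$ there is an $O(1)$-easy statistic $f'$ such that $|f'(x)_t-f'(x)_{t-1}|\le1$ for all $x$ and $t$, and $\opt_0(f';1,1/T)=\Omega(T^{1/4})$.
\end{corollary}
\begin{proof}
Take the statistic $f$ from the proof of Theorem~\ref{thm:main}(a) with horizon $T_0$, $\alpha=C_0$, $\eps=1$ and $D=0$. It satisfies $|f_t|\le\Delta/3$ with $\Delta=\Theta(T_0^{1/3})$. Replace each step by a period of $\Delta$ steps, and read only the first symbol of each period. At the $r$th step of period $t$, let $f'$ have the value $(1-r/\Delta)f_{t-1}+(r/\Delta)f_t$, where $f_0=0$. This statistic has sensitivity $1$ and changes by at most $2/3$ per step. Its horizon is $T=\Delta T_0=\Theta(T_0^{4/3})$.

Interpolating the outputs of an offline mechanism for $f$ shows that $f'$ is $C_0$-easy. Conversely, an online mechanism for $f'$ gives an online mechanism for $f$ with the same privacy and no larger error: fill each period with a fixed symbol after its first step, and report the output at its end. Since $1/T\le1/T_0$, that error is $\Omega(T_0^{1/3})=\Omega(T^{1/4})$.
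\end{proof}

\end{document}
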